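\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Id}{\mathbb{I}}
\newcommand{\io}{\int_\Omega}
\newcommand{\pO}{\partial\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\F}{\mathcal{F}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\dis}{\mathfrak{d}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title{Global weak solutions of a three-dimensional chemotaxis-Navier-Stokes system
which are singular only where the fluid is}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the system
\[
\left\{\begin{array}{rcl}
n_t+u\cdot\nabla n&=&\Delta n-\nabla\cdot(nS(x,n,c)\nabla c),\\
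c_t+u\cdot\nabla c&=&\Delta c-nf(c),\\
u_t+(u\cdot\nabla)u&=&\Delta u+\nabla P+n\nabla\Phi,\qquad \nabla\cdot u=0,
\end{array}\right.\qquad(\star)
\]
with no-flux and no-slip conditions in a smoothly bounded domain $\Omega\subset\R^3$, which need not be convex.
Global weak solutions are constructed for every finite measure as initial density, under one differential
inequality linking $S$ and $f$. This inequality follows from the structural conditions in Winkler's existence
theorem. It also holds for any consumption rate and any matrix-valued sensitivity with
$\|S\|_{L^\infty}\|c_0\|_{L^\infty}<\pi$.

We then show that chemotaxis produces no singularities of its own. In the interior and up to the boundary,
$n$ and $\nabla c$ belong to every $L^q$ wherever $u\in L^5$, and they are bounded wherever $u$ is bounded.
In particular, solutions of the corresponding chemotaxis-Stokes system in bounded domains are regular for all
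positive times.\\[5pt]
{\bf Key words:} chemotaxis, Navier-Stokes, global existence, local regularity, measure data\\
{\bf AMS Classification:} 35Q92 (primary); 35B65, 35D30, 35Q30 (secondary)
\end{abstract}

\section{Introduction}
This paper deals with the system
\begin{equation}\label{sys}
\left\{\begin{array}{rcll}
n_t+u\cdot\nabla n&=&\Delta n-\nabla\cdot(nS(x,n,c)\nabla c),\qquad&x\in\Omega,\ t>0,\\
c_t+u\cdot\nabla c&=&\Delta c-nf(c),&x\in\Omega,\ t>0,\\
u_t+\kappa(u\cdot\nabla)u&=&\Delta u+\nabla P+n\nabla\Phi,\quad\nabla\cdot u=0,\qquad&x\in\Omega,\ t>0,
\end{array}\right.
\end{equation}
in a bounded domain $\Omega\subset\R^3$ with smooth boundary. For $\kappa=1$ and $S=\chi(c)\Id$ it is the model of
\cite{Tuval} for bacteria of density $n$ which swim toward oxygen of concentration $c$, consume it, and drive a
fluid of velocity $u$ by their weight. The choice $\kappa=0$ gives the chemotaxis-Stokes system. Matrix-valued
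sensitivities $S$ describe the rotational fluxes that occur near surfaces (\cite{XO}).

\medskip\noindent{\bf Weak solvability.}\quad
The basic existence result for $\kappa=1$ is due to Winkler \cite{W16}. It assumes that $\Omega$ is convex, that
$n_0\in L\log L(\Omega)$, that $c_0$ is bounded with $\sqrt{c_0}\in W^{1,2}(\Omega)$, and that $S=\chi(c)\Id$ with a
positive $\chi\in C^2$ satisfying\footnote{The arXiv version of \cite{W16} prints $(\chi f)''\ge0$ as the last
condition. Since $(\chi f)'(0)>0$, this implies the one stated here.}
\begin{equation}\label{struct}
(f/\chi)'>0,\qquad (f/\chi)''\le0,\qquad(\chi f)'\ge0 .
\end{equation}
Suitable weak solutions were later obtained in $\R^3$ (\cite{CLWW1}) and, for $S=\Id$ and $f(c)=c$, in a half-space
(\cite{CY}). Convexity was removed in \cite{JWZ} for planar domains and for $\kappa=0$. For matrix-valued $S$ and
linear diffusion, the three-dimensional results known to us require small data (\cite{CL}) or, when $\kappa=0$,
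small $c_0$ (\cite{Cao}). Measure-valued initial densities have been treated in the plane (\cite{FL}), and without
fluid under a smallness condition on $c_0$ (\cite{Hei}).

\medskip\noindent{\bf The regularity problem.}\quad
The solutions from \cite{W16} are eventually smooth (\cite{W17}), and their singular times form a small set
(\cite{W23}, \cite{Fuest}). Singular points were studied in \cite{CLWW2} and \cite{CY}; the latter paper shows that
they form a null set for the one-dimensional parabolic Hausdorff measure. These criteria involve $n$ or $\nabla c$
along with $u$, so they do not tell which component causes a singularity. Very recently, Shi, Wang and Yang proved
global regularity for $S=\Id$, $f(c)=c$ and smooth large data in two settings: for $\kappa=0$ in $\R^3$
(\cite{SWY1}), and without fluid in bounded domains of any dimension (\cite{SWY2}).

\medskip\noindent{\bf Main results.}\quad
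We supplement \eqref{sys} with
\begin{equation}\label{bc}
(\nabla n-nS\nabla c)\cdot\nu=\nabla c\cdot\nu=0\ \mbox{ and }\ u=0\ \mbox{ on }\pO,
\qquad (n,c,u)|_{t=0}=(n_0,c_0,u_0).
\end{equation}
We fix $M>0$ and assume that
\begin{equation}\label{coeff}
S\in C^0(\bar\Omega\times[0,\infty)\times[0,M];\R^{3\times3}),\quad
0\le f\in C^1([0,M]),\quad f(0)=0,\quad \Phi\in W^{1,\infty}(\Omega),
\end{equation}
and that
\begin{equation}\label{init}
\left\{\begin{array}{l}
n_0\mbox{ is a nonnegative finite Radon measure on $\bar\Omega$, of mass $m$,}\\
c_0\in W^{\gamma,2}(\Omega)\mbox{ for some $\gamma\in(0,1]$, with }0\le c_0\le M,\qquad u_0\in L^2_\sigma(\Omega).
\end{array}\right.
\end{equation}
Our structural hypothesis is the following, where $|\cdot|$ is the operator norm.
\begin{itemize}
\item[(H)] There are $\mu_0>0$, a positive $a\in C^2([0,M])$ with $(1/a)''\le0$, and a nonnegative
$y\in C^1([0,M])$ such that for all $x\in\bar\Omega$, $n\ge0$ and $s\in[0,M]$,
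\[
\tfrac14\big|S(x,n,s)-a(s)f(s)\Id\big|^2+\mu_0\le\big(y'-y^2-afy+af'+\tfrac12a'f\big)(s).
\]
\end{itemize}
By Lemma \ref{examples} below, (H) holds in each of the following cases.
\begin{itemize}
\item[(a)] $S=\chi(c)\Id$ with \eqref{struct}, and $M$ is arbitrary.
\item[(b)] $M\sup|S|<\pi$, and $f$ is arbitrary.
\item[(c)] $f(c)=c$ and $S=\chi\Id+T(x,n,c)$, with a constant $\chi>0$ and $M\sup|T|^2<2\chi$.
\end{itemize}
Note that (H) makes $S$ bounded. Adding a small constant to $y$ and decreasing $\mu_0$, we may and do assume
$y>0$. We put $w(s):=1+\int_0^sy$ and, for $\lambda>0$,
\begin{align*}
h_\lambda(n)&:=n\ln\frac n\lambda-n+\lambda,\qquad
e_\lambda:=h_\lambda(n)+nw(c)+\frac12a(c)|\nabla c|^2,\\
\dis&:=\frac{|\nabla n|^2}{n}+n|\nabla c|^2+n^2f(c)+|D^2c|^2+|\nabla c|^4 .
\end{align*}
With a constant $\Lambda>0$ to be chosen, we let
\[
\F:=\io e_1+\Lambda\io|u|^2\qquad\mbox{and}\qquad\D:=\io\dis+\io|\nabla u|^2 .
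\]

\begin{theo}\label{theo1}
Let $\kappa\in\{0,1\}$, and assume \eqref{coeff}, \eqref{init} and {\rm(H)}. Then \eqref{sys}, \eqref{bc} has a
global weak solution in the sense of Definition \ref{def1}. It satisfies $\io n(\cdot,t)=m$ for a.e.\ $t>0$,
$u\in L^\infty((0,\infty);L^2_\sigma(\Omega))\cap L^2_{loc}([0,\infty);W^{1,2}_0(\Omega))$, and
\begin{equation}\label{leray}
\frac12\io|u(\cdot,t)|^2+\int_{t_0}^t\io|\nabla u|^2\le\frac12\io|u(\cdot,t_0)|^2+\int_{t_0}^t\io nu\cdot\nabla\Phi
\end{equation}
for $t_0=0$ and a.e.\ $t_0>0$, and all $t>t_0$. There are $\Lambda,K>0$ and $\theta\in(0,1)$ such that
\begin{equation}\label{energy}
\frac{d}{dt}\F+\frac1K\D\le K\qquad\mbox{in the sense of distributions on }(0,\infty)
\end{equation}
and
\begin{equation}\label{weighted}
\operatorname*{ess\,sup}_{t>0}\ \min\{t,1\}^\theta\F(t)+\sup_{t\ge0}\int_t^{t+1}\min\{s,1\}^\theta\D(s)\,ds<\infty .
\end{equation}
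On each interval $(t_1,t_2)$ with $0<t_1<t_2<\infty$ the solution has finite dissipation in the sense of Definition
\ref{def2}. If $n_0\in L\log L(\Omega)$ and $c_0\in W^{1,2}(\Omega)$, then \eqref{weighted} holds with $\theta=0$.
\end{theo}

For $z=(x,t)\in\bar\Omega\times\R$ we write $Q_r(z):=(\Omega\cap B_r(x))\times(t-r^2,t)$. The second result applies
to every solution with finite dissipation, however it was constructed, and it does not use the equation for $u$.

\begin{theo}\label{theo2}
Assume \eqref{coeff} and {\rm(H)}, and let $(n,c,u)$ be a solution with finite dissipation on an interval $I$.
Let $z_0\in\bar\Omega\times\R$ and $R\in(0,1]$ be such that $Q_R(z_0)\subset\Omega\times I$.
\begin{itemize}
\item[(i)] If $u\in L^5(Q_R(z_0))$, then $n$ and $\nabla c$ belong to $L^q(Q_{R/2}(z_0))$ for all $q<\infty$.
\item[(ii)] If $u\in L^\infty(Q_R(z_0))$, then $n$ and $\nabla c$ belong to $L^\infty(Q_{R/2}(z_0))$.
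\end{itemize}
\end{theo}

Thus at positive times the solution from Theorem \ref{theo1} has the same singular points as its velocity field.
The space $L^5$ is the critical Serrin class, which leads to the following consequence.

\begin{cor}\label{cor}
Let $(n,c,u)$ be the solution from Theorem \ref{theo1}, and let $0<t_1<t_1'<t_2<\infty$. Suppose that $\kappa=0$, or
that $\kappa=1$ and $u\in L^5(\Omega\times(t_1,t_2))$. Then $n$, $\nabla c$ and $u$ are bounded in
$\Omega\times(t_1',t_2)$. If $S$, $f$ and $\Phi$ are smooth, the solution is classical there.
\end{cor}

\noindent{\bf Remarks.}\quad
i) Every domain, coefficient and initial datum admitted in \cite{W16} is admitted in Theorem \ref{theo1}. Our weight
$a$ is bounded at $c=0$. Hence the singularly weighted bounds for $\nabla c$ in \cite{W16} are replaced here by
unweighted ones, while $n|\nabla c|^2$ and $n^2f(c)$ are controlled in addition.

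ii) For $\kappa=0$, Corollary \ref{cor} extends the regularity result of \cite{SWY1} to bounded domains, general
coefficients and measure data.

iii) One would like to dispense with (H) altogether, at least for scalar $\chi>0$. We neither prove nor disprove
that this is possible. The hypothesis enters only through Lemmas \ref{heat} and \ref{local}. We make no claim about
uniqueness, or about the regularity of $u$ when $\kappa=1$.

iv) Several ingredients come from earlier work. The coupling of $n\ln n$ to a weighted gradient energy goes back to
\cite{DLM} and \cite{W12}, and its combination with the fluid energy to \cite{CKL} and \cite{W16}. The boundary term
is treated as in \cite{JWZ}. Shifted weights such as $a=1/(1+c)$ appear in \cite{SWY1} and \cite{CY}, the use of
$n|\nabla c|^2$ in \cite{LW}, and $c$-dependent weights on $n$ in \cite{Tao} and \cite{BK}. The closest predecessors of
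Theorem \ref{theo2} are \cite{SWY1} and \cite{SWY2}. We share two ideas with them: the entropy is normalized by
the local size of $n$, and the heat kernel shows that the bounded function $c$ flattens under rescaling.
Those papers treat classical solutions, argue by compactness, distinguish whether or not $c$ vanishes at the point
in question, and finish with an $\eps$-regularity theorem. We use instead a reverse H\"older inequality for
$n+|\nabla c|^2$ and a Gronwall argument over dyadic scales. This works for weak solutions and needs no lower bound
on $f$.

\medskip
Section \ref{sect2} fixes the solution concepts, verifies (H) in the cases (a)--(c) and introduces approximate
problems. Section \ref{sect3} derives a localized energy inequality and the resulting global bounds, from which
Theorem \ref{theo1} is deduced in Section \ref{sect4}. Theorem \ref{theo2} and Corollary \ref{cor} are proved in
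Sections \ref{sect5} and \ref{sect6}.

\section{Preliminaries}\label{sect2}
We write $\|\cdot\|_p$ for the norm in $L^p(\Omega)$, $e^{t\Delta}$ for the Neumann heat semigroup, and
$|\nabla n|^2/n$ for $4|\nabla\sqrt n|^2$. The functions $a,y,w,f$ and their derivatives are evaluated at $c$ unless
another argument is shown.

\subsection{Weak solution concepts}
\begin{defi}\label{def1}
A \emph{global weak solution} of \eqref{sys}, \eqref{bc} consists of
$n,c\in L^1_{loc}([0,\infty);W^{1,1}(\Omega))$ and a solenoidal $u\in L^1_{loc}([0,\infty);W_0^{1,1}(\Omega;\R^3))$
such that $n\ge0$, $0\le c\le M$, the functions $n|\nabla c|$, $n|u|$ and $|u|^2$ lie in
$L^1_{loc}(\bar\Omega\times[0,\infty))$, and
\begin{align}
\iint n\phi_t+\int_{\bar\Omega}\phi(\cdot,0)\,dn_0&=\iint(\nabla n-nS\nabla c-nu)\cdot\nabla\phi,\label{w1}\\
\iint c\phi_t+\io c_0\phi(\cdot,0)&=\iint(\nabla c-cu)\cdot\nabla\phi+\iint nf(c)\phi,\label{w2}\\
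\iint u\cdot\psi_t+\io u_0\cdot\psi(\cdot,0)&=\iint(\nabla u-\kappa\,u\otimes u):\nabla\psi-\iint n\nabla\Phi\cdot\psi
\label{w3}
\end{align}
for all $\phi\in C_0^\infty(\bar\Omega\times[0,\infty))$ and all solenoidal
$\psi\in C_0^\infty(\Omega\times[0,\infty);\R^3)$.
\end{defi}

\begin{defi}\label{def2}
Let $I$ be a bounded open interval. We call $(n,c,u)$ a \emph{solution with finite dissipation} on $I$ if $n\ge0$,
$0\le c\le M$,
\begin{gather*}
n\in L^\infty(I;L^1(\Omega)),\qquad\sqrt n\in L^2(I;W^{1,2}(\Omega)),\qquad
c\in L^2(I;W^{2,2}(\Omega))\mbox{ with }\nabla c\cdot\nu=0\mbox{ on }\pO,\\
u\in L^\infty(I;L^2_\sigma(\Omega))\cap L^2(I;W_0^{1,2}(\Omega)),\qquad\dis\in L^1(\Omega\times I),
\end{gather*}
and if \eqref{w1} and \eqref{w2} hold for all $\phi\in C_0^\infty(\bar\Omega\times I)$, without the initial terms.
\end{defi}

If $\io n\le m$, the Gagliardo-Nirenberg inequality applied to $\sqrt n$ gives $C=C(\Omega,m)$ such that
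\begin{equation}\label{GN}
\Big(\io n^{7/6}\Big)^4+\|n\|_{6/5}^4+\io n^{5/3}\le C\Big(1+\io\frac{|\nabla n|^2}{n}\Big).
\end{equation}
For a solution with finite dissipation we therefore have $n\in L^{5/3}$, $\nabla n\in L^{5/4}$ and $u\in L^{10/3}$ in
$\Omega\times I$. The equation for $c$ holds a.e., with $c_t\in L^{5/3}$.

\subsection{The structural hypothesis}
\begin{lem}\label{examples}
Assume \eqref{coeff}. Then {\rm(H)} holds in each of the cases {\rm(a)}, {\rm(b)} and {\rm(c)}.
\end{lem}
\begin{proof}
(a) Let $g:=f/\chi$, $y:=0$ and $a:=1/(g+\sigma)$ with $\sigma>0$. Then $1/a$ is concave and $\chi-af=\sigma\chi a$.
From $2\chi f'=(\chi f)'+\chi^2g'$ we get $f'\ge\frac12\chi g'$, and so
\[
af'+\tfrac12a'f=a^2\big((g+\sigma)f'-\tfrac12\chi gg'\big)\ge\tfrac12\sigma\chi g'a^2 .
\]
This exceeds $\frac14\sigma^2\chi^2a^2$ on $[0,M]$ if $\sigma<2\min(g'/\chi)$.

(b) Choose $k$ with $\frac12\sup|S|<k<\frac{\pi}{2M}$ and let $y(s):=k\tan(ks)$. Then $y'-y^2=k^2$, and (H) holds if
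$a$ is a sufficiently small constant.

(c) Let $y:=0$, $a(s):=\chi/(s+\sigma)$ and $\rho:=\sup|T|$. It suffices to have
$(\rho(s+\sigma)+\chi\sigma)^2<2\chi(s+2\sigma)$ on $[0,M]$. The left-hand side is at most
$(s+\sigma)\{\rho^2(M+\sigma)+\sigma(2\rho\chi+\chi^2)\}$, and the braces are less than $2\chi$ for small $\sigma$.
\end{proof}

\subsection{A family of regularized problems}
We add a damping term to the first equation, since this leaves the cancellations behind (H) intact. For $k\in\N$ let
$V_k$ be the span of the first $k$ eigenfunctions of the Stokes operator. Let $n_{0k}:=e^{\Delta/k}n_0$ and
$c_{0k}:=e^{\Delta/k}c_0$, and let $u_{0k}$ be the orthogonal projection of $u_0$ onto $V_k$. For $\eps\in(0,1)$ we look
for $(n,c,u)$ on $\Omega\times(0,k)$ with these initial data, the boundary conditions in \eqref{bc}, $u(\cdot,t)\in V_k$
and
\begin{equation}\label{app}
\left\{\begin{array}{l}
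n_t=\nabla\cdot(\nabla n-nS(x,n,c)\nabla c-nu)-\eps n^6,\\[1mm]
c_t+u\cdot\nabla c=\Delta c-nf(c),\\[1mm]
\io(u_t+\kappa(u\cdot\nabla)u)\cdot v+\io\nabla u:\nabla v=\io n\nabla\Phi\cdot v\qquad\mbox{for all }v\in V_k.
\end{array}\right.
\end{equation}

\begin{lem}\label{exist}
Problem \eqref{app} has a solution such that $n$ is a bounded nonnegative weak solution of the first equation,
$c\in W^{2,1}_6(\Omega\times(0,k))$, $0\le c\le M$ and $\io n(\cdot,t)\le m$. It has the integrability properties in
Definition \ref{def2} for $I=(0,k)$.
\end{lem}
\begin{proof}
Let $\mathcal K$ be the closed convex set of all nonnegative $\bar n\in L^6(\Omega\times(0,k))$ with
$\eps\iint\bar n^6\le m$. Given $\bar n\in\mathcal K$, we first solve the ordinary differential equation for $u$ with
$\bar n$ in place of $n$. By the energy identity its solution exists on $[0,k]$.

We next solve $c_t+u\cdot\nabla c=\Delta c-\bar nf(c)$. By comparison and parabolic $L^p$ theory (\cite{LSU}), the unique
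solution satisfies $0\le c\le M$ and is bounded in $W^{2,1}_6$. As $6>5$, $\nabla c$ is bounded in a H\"older space.

Finally we solve the first equation with the bounded drift $S(x,\bar n,c)\nabla c+u$. It has a unique bounded weak
solution $n\ge0$. This is bounded in $L^\infty$ and in $L^2((0,k);W^{1,2}(\Omega))$, with $n_t$ bounded in
$L^2((0,k);(W^{1,2}(\Omega))^\star)$ (\cite{LSU}, \cite{Lieb}). All these bounds are uniform over $\mathcal K$.

Integration gives $\io n(\cdot,t)+\eps\int_0^t\io n^6=m$, so $n\in\mathcal K$. The map $\bar n\mapsto n$ is compact by
the Aubin-Lions lemma, and continuous by compactness and uniqueness in each step. Schauder's theorem provides a
fixed point. Testing by $\ln(n+\delta)$ and letting $\delta\searrow0$ shows that $\iint|\nabla n|^2/n<\infty$.
\end{proof}

\section{A priori estimates}\label{sect3}
\subsection{A localized energy functional for the chemotaxis subsystem}
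In this subsection constants depend only on $\Omega$, $M$, $f$, $a$, $y$ and $\mu_0$. We abbreviate
\[
L:=a\Delta c+\tfrac12a'|\nabla c|^2 .
\]

\begin{lem}\label{heat}
There are $\mu_1,C>0$ such that for all $\eta\in C^1(\bar\Omega)$ and all $c\in W^{2,2}(\Omega)$ with $0\le c\le M$ and
$\nabla c\cdot\nu=0$ on $\pO$,
\[
\io\eta^2L\Delta c\ge\mu_1\io\eta^2\big(|D^2c|^2+|\nabla c|^4\big)-C\io(\eta^2+|\nabla\eta|^2)|\nabla c|^2 .
\]
\end{lem}
\begin{proof}
Approximating $c$ by $e^{\delta\Delta}c$, we may assume that $c$ is smooth. For a function $p=p(c)$ with $0<p\le1$ let
\[
X:=aD^2c+a'\nabla c\otimes\nabla c,\qquad Z:=a(D^2c\,\nabla c-\Delta c\,\nabla c)+(\tfrac12a'+p)|\nabla c|^2\nabla c .
\]
Differentiation gives
\[
L\Delta c+\nabla\cdot Z=\frac{|X|^2}{a}-\frac{a^2}{2}\Big(\frac1a\Big)''|\nabla c|^4+p'|\nabla c|^4
+p\big(|\nabla c|^2\Delta c+2\nabla c\cdot D^2c\,\nabla c\big).
\]
Since $|D^2c|\le C(|X|+|\nabla c|^2)$ and $(1/a)''\le0$, the right-hand side is at least
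$\frac{|X|^2}{2a}+(p'-C_1p)|\nabla c|^4$, with $C_1$ independent of $p$. The choice $p(s):=e^{(C_1+1)(s-M)}$ yields
$\mu_1>0$ with
\[
L\Delta c+\nabla\cdot Z\ge2\mu_1(|D^2c|^2+|\nabla c|^4).
\]
We multiply by $\eta^2$ and integrate. In $\Omega$ we have $|Z|\le C|\nabla c|(|D^2c|+|\nabla c|^2)$. Differentiating
$\nabla c\cdot\nu=0$ along the tangent vector $\nabla c$ shows that $|Z\cdot\nu|=a|\nu\cdot D^2c\,\nabla c|\le C|\nabla c|^2$
on $\pO$. The claim now follows from Young's inequality and the trace inequality
$\int_{\pO}|\eta\nabla c|^2\le\delta\io|\nabla(\eta\nabla c)|^2+C_\delta\io|\eta\nabla c|^2$ with small $\delta$.
\end{proof}

In the next two lemmas, $(n,c,u)$ is either a solution with finite dissipation on $I$, in which case we set $\eps=0$,
or a solution from Lemma \ref{exist}, with $I\subset(0,k)$. Moreover $B\subset\R^3$ is an open ball such that
\begin{equation}\label{uL5}
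u\in L^5((\Omega\cap B)\times I).
\end{equation}
Put $J_0:=\nabla n-nS\nabla c$ and $J:=J_0-nu$. By \eqref{uL5} and $n\in L^{5/3}$, the function $|J|^2/n$ is integrable
over $(\Omega\cap B)\times I$. On the same set $c_t\in L^2$, because $\Delta c\in L^2$, $nf(c)\in L^2$ and
$u\cdot\nabla c\in L^{20/9}$.

\begin{lem}\label{renorm}
Let $\beta\in C^2([0,\infty))$ be such that $\beta'(s)$ and $s\beta''(s)$ are bounded. Then
\begin{equation}\label{ren}
\iint\beta(n)\phi_t=\iint\beta'(n)J\cdot\nabla\phi+\iint\beta''(n)\phi\,J\cdot\nabla n+\eps\iint\beta'(n)n^6\phi
\end{equation}
for all $\phi\in C_0^\infty((\bar\Omega\cap B)\times I)$.
\end{lem}
\begin{proof}
The statement is local. In the interior we mollify $n_t=\nabla\cdot J-\eps n^6$ in space and time, marking
mollifications by $\delta$, and apply the chain rule to $\beta(n^\delta)$. By Jensen's inequality,
\[
|\beta''(n^\delta)J^\delta\cdot\nabla n^\delta|\le C\frac{|J^\delta|^2+|\nabla n^\delta|^2}{n^\delta}
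\le C\Big(\frac{|J|^2+|\nabla n|^2}{n}\Big)^\delta,
\]
and the right-hand side converges in $L^1_{loc}$. So this term converges as $\delta\searrow0$, and the others clearly do.

Near a boundary point, write $\Omega$ as $\{x_3>\varphi(x_1,x_2)\}$ and use the volume-preserving map
$\Psi(x)=(x_1,x_2,x_3-\varphi(x_1,x_2))$. It preserves the form of the weak equation and of \eqref{ren}, with $J$
replaced by $D\Psi\,J$. Extend $n$ and the first two components of this flux evenly across the flat boundary, and the
third component oddly. As test functions need not vanish on $\pO$, the equation then holds in a full neighborhood,
and the interior case applies.
\end{proof}

\begin{lem}\label{local}
There are $\mu,C>0$ with the following property. Let $\lambda>0$, let $\eta\in C^\infty(\R^3\times\bar I)$ be nonnegative
with each $\eta(\cdot,t)$ supported in a fixed compact subset of $B$, and put
$W:=\lambda+n+n\ln^2\frac n\lambda+|\nabla c|^2$. Then, in the sense of distributions on $I$,
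\begin{align}
\frac{d}{dt}\io\eta^2e_\lambda&+\mu\io\eta^2\dis+\eps\io\eta^2n^6\Big(\ln\frac n\lambda+w\Big)\nonumber\\
&\le C\io\big(\eta|\eta_t|+|\nabla\eta|^2+|u|\eta|\nabla\eta|\big)W+C\io\eta^2|\nabla c|^2+\io\eta^2L\,u\cdot\nabla c .
\label{loc}
\end{align}
\end{lem}
\begin{proof}
Let $\zeta:=\eta^2$. We compute the derivatives of the three parts of $\io\zeta e_\lambda$.

First apply \eqref{ren} to functions $\beta_j$ with $\beta_j(\lambda)=\beta_j'(\lambda)=0$, whose second derivatives are
nonnegative, have compact support in $(0,\infty)$ and increase to $1/s$. Since $\sqrt n\ln\frac n\lambda\in L^2$,
dominated convergence and $\nabla\cdot u=0$ give
\begin{equation}\label{id1}
\frac{d}{dt}\io\zeta h_\lambda=\io h_\lambda(\zeta_t+u\cdot\nabla\zeta)-\io\ln\frac n\lambda\,J_0\cdot\nabla\zeta
-\io\zeta\,\frac{J_0\cdot\nabla n}{n}-\eps\io\zeta n^6\ln\frac n\lambda .
\end{equation}

Next let $\beta_j(s):=j\beta(s/j)$, where $\beta$ is smooth and concave, equals $s$ for $s\le1$, and is constant for
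$s\ge2$. Then $\beta_j(n)$ is bounded and $\beta_j'(n)J\in L^2$. Hence \eqref{ren} extends to bounded, compactly supported
test functions whose first derivatives in $x$ and $t$ lie in $L^2$. We use $w(c)\zeta$ times a test function of $t$,
insert the equation for $c_t$, and integrate the term with $\Delta c$ by parts. As $j\to\infty$, the term with
$\beta_j''$ tends to zero, and the others converge because $\dis$ and $|J|^2/n$ are integrable. The two terms
containing $nyu\cdot\nabla c$ cancel, and we obtain
\begin{align}
\frac{d}{dt}\io\zeta nw={}&\io nw(\zeta_t+u\cdot\nabla\zeta)-\io(wJ_0+ny\nabla c)\cdot\nabla\zeta-\eps\io\zeta n^6w\nonumber\\
&-\io\zeta\big\{2y\nabla n\cdot\nabla c-ny\nabla c\cdot S\nabla c+ny'|\nabla c|^2+yfn^2\big\}.\label{id2}
\end{align}

Finally, mollifying $c$ in time shows that
\[
\frac{d}{dt}\io\zeta\frac a2|\nabla c|^2=\io\zeta_t\frac a2|\nabla c|^2-\io(\zeta L+a\nabla\zeta\cdot\nabla c)\,c_t .
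\]
Here $\zeta L+a\nabla\zeta\cdot\nabla c=\nabla\cdot(\zeta a\nabla c)-\frac12\zeta a'|\nabla c|^2$. In the contribution of $nf(c)$ to
$c_t$ we integrate by parts, first with $\min\{n,j\}$ in place of $n$. This gives
\begin{align}
\frac{d}{dt}\io\zeta\frac a2|\nabla c|^2={}&\io\zeta_t\frac a2|\nabla c|^2
-\io(\zeta L+a\nabla\zeta\cdot\nabla c)(\Delta c-u\cdot\nabla c)\nonumber\\
&-\io\zeta\big\{af\nabla n\cdot\nabla c+(af'+\tfrac12a'f)n|\nabla c|^2\big\}.\label{id3}
\end{align}

We add \eqref{id1}--\eqref{id3}. With $\xi:=\nabla c$ and $v:=\frac12((2y+af)\xi-S\xi)$, the terms that are quadratic in
$(\nabla n,\nabla c)$ and carry the factor $-\zeta$ add up to
\begin{align*}
&\frac{|\nabla n|^2}{n}+2\nabla n\cdot v+n\big\{(y'+af'+\tfrac12a'f)|\xi|^2-y\,\xi\cdot S\xi\big\}\\
&\qquad=\Big|\frac{\nabla n}{\sqrt n}+\sqrt n\,v\Big|^2
+n\Big\{\big(y'-y^2-afy+af'+\tfrac12a'f\big)|\xi|^2-\tfrac14|(S-af\Id)\xi|^2\Big\}.
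\end{align*}
By (H) the last braces are at least $\mu_0|\xi|^2$. Since $|v|\le C|\xi|$, the whole expression dominates a positive
multiple of $|\nabla n|^2/n+n|\nabla c|^2$. Lemma \ref{heat} and $\min y>0$ supply the remaining parts of $\dis$. The terms
which contain $\nabla\zeta$ but not $u$ are bounded by $C\io\eta|\nabla\eta|\sqrt{\dis\,W}$, and $e_\lambda\le CW$. So Young's
inequality gives \eqref{loc}.
\end{proof}

\subsection{Including the fluid energy}
From now until the end of Section \ref{sect4}, constants may depend on the data but not on $k$ or $\eps$.

\begin{lem}\label{global}
There are $\Lambda,K>0$ such that the solutions from Lemma \ref{exist} satisfy
\begin{equation}\label{odi}
\F'+\frac1K\D+\eps\io n^6\ln_+n\le K\qquad\mbox{on }(0,k).
\end{equation}
\end{lem}
\begin{proof}
We use \eqref{loc} with $\lambda=1$ and $\eta\equiv1$ on $\bar\Omega$. As $u$ is solenoidal and vanishes on $\pO$,
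\[
\io L\,u\cdot\nabla c=-\io a\sum_{i,j}\partial_ic\,\partial_iu_j\,\partial_jc-\io u\cdot\nabla\Big(\frac a2|\nabla c|^2\Big)
\le C\io|\nabla u||\nabla c|^2 .
\]
Thus
\[
\frac{d}{dt}\io e_1+\frac\mu2\io\dis+\eps\io n^6\ln_+n\le C_1\io|\nabla u|^2+C .
\]
Taking $v=u$ in \eqref{app}, and using $W_0^{1,2}(\Omega)\hookrightarrow L^6(\Omega)$ and \eqref{GN}, we find
\begin{equation}\label{fluid}
\frac{d}{dt}\io|u|^2+\io|\nabla u|^2\le C\|n\|_{6/5}^2\le C\Big(1+\io\frac{|\nabla n|^2}{n}\Big)^{1/2}.
\end{equation}
We add $\Lambda:=C_1+1$ times this inequality and apply Young's inequality.
\end{proof}

By \eqref{odi}, $\eps\int_0^k\io n^6\ln_+n\le C_k$ with $C_k$ independent of $\eps$. Hence for every $A>1$,
\[
\eps\int_0^k\io n^6\le\eps A^6k|\Omega|+\frac{C_k}{\ln A}.
\]
Choosing first $A$ and then $\eps=\eps_k$, we obtain a solution $(n_k,c_k,u_k)$ of \eqref{app} with
\begin{equation}\label{damp}
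\eps_k\int_0^k\io n_k^6\le\frac1k .
\end{equation}

\subsection{Estimates near the initial time}
\begin{lem}\label{initial}
Let $\max\{\frac13,1-\gamma\}<\theta<1$. Then the quantities in \eqref{weighted}, formed with $(n_k,c_k,u_k)$ and
restricted to $(0,k)$, are bounded uniformly in $k$. So are $\sup_{t<k}\|u_k(\cdot,t)\|_2$ and
$\int_0^1\io(|\nabla u_k|^2+|\nabla c_k|^2)$. If $n_0\in L\log L(\Omega)$ and $c_0\in W^{1,2}(\Omega)$, one may take $\theta=0$.
\end{lem}
\begin{proof}
We drop the index $k$ and put $A:=\int_0^1t^\theta\D(t)\,dt$, which is finite. Since $\theta<1$, \eqref{fluid} gives
\begin{equation}\label{U}
U:=\sup_{t<1}\|u(\cdot,t)\|_2^2+\int_0^1\io|\nabla u|^2\le C+C\int_0^1\D^{1/2}\le C(1+A^{1/2}).
\end{equation}
For $\tau\in(0,1]$ let $\varphi:=e^{\tau\Delta}c_{0k}$. Then $0\le\varphi\le M$, and by the spectral theorem
\[
\|c_{0k}-\varphi\|_2^2+\tau\|\nabla\varphi\|_2^2\le C\tau^\gamma\|c_0\|^2_{W^{\gamma,2}(\Omega)} .
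\]
We test the equation for $c$ by $c-\varphi$. As $\io(u\cdot\nabla c)(c-\varphi)=\io cu\cdot\nabla\varphi$ and $\io n\le m$, we get
\[
\frac{d}{dt}\|c-\varphi\|_2^2+\|\nabla c\|_2^2\le C\big(\|\nabla\varphi\|_2^2+\|u\|_2^2+1\big).
\]
Therefore $\int_0^\tau\|\nabla c\|_2^2\le C\tau^\gamma(1+U)$. Summing over dyadic intervals and using $\theta+\gamma>1$, we obtain
\[
\int_0^1t^{\theta-1}\|\nabla c\|_2^2\,dt\le C(1+U).
\]
By \eqref{GN},
\begin{equation}\label{FD}
\F\le C\big(1+\D^{1/4}+\|\nabla c\|_2^2+\|u\|_2^2\big),
\end{equation}
and since $\theta>\frac13$,
\[
\int_0^1t^{\theta-1}\D^{1/4}dt\le A^{1/4}\Big(\int_0^1t^{\theta-4/3}dt\Big)^{3/4}\le CA^{1/4}.
\]
Multiplying \eqref{odi} by $t^\theta$ and integrating, we conclude that
\[
\sup_{t\le1}t^\theta\F(t)+A\le C+C\int_0^1t^{\theta-1}\F(t)\,dt\le C(1+A^{1/2}).
\]
This proves the bounds on $(0,1]$.

By \eqref{FD} and Poincar\'e's inequality, $\F\le C(1+\D)$. So \eqref{odi} bounds $\F(t)$ and $\int_t^{t+1}\D$ for $t\ge1$. If
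$n_0\in L\log L(\Omega)$ and $c_0\in W^{1,2}(\Omega)$, then $\F(0)$ is bounded uniformly in $k$, by Jensen's inequality and
$\|\nabla c_{0k}\|_2\le\|\nabla c_0\|_2$. The last argument then applies from $t=0$.
\end{proof}

\section{Passing to the limit. Proof of Theorem \ref{theo1}}\label{sect4}
Let $0<\tau<T<k$. By Lemma \ref{initial} and \eqref{GN}, the following bounds hold on $\Omega\times(\tau,T)$, uniformly in $k$.
\begin{itemize}
\item $n_k$ is bounded in $L^{5/3}$ and $\nabla n_k$ in $L^{5/4}$. By \eqref{damp}, $\partial_tn_k$ is bounded in
$L^1((\tau,T);(W^{1,\infty}(\Omega))^\star)$.
\item $c_k$ is bounded in $L^2((\tau,T);W^{2,2}(\Omega))$, $\nabla c_k$ in $L^4$, and $\partial_tc_k$ in $L^{5/3}$.
\item $u_k$ is bounded in $L^\infty((0,T);L^2_\sigma(\Omega))\cap L^2((0,T);W_0^{1,2}(\Omega))$, hence in $L^{10/3}$. Moreover
$\partial_tu_k$ is bounded in $L^{4/3}((0,T);(W^{1,2}_{0,\sigma}(\Omega))^\star)$, since $n_k$ is bounded in
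$L^2((0,T);L^{6/5}(\Omega))$.
\end{itemize}
The Aubin-Lions lemma and a diagonal argument give a subsequence along which $n_k\to n$, $c_k\to c$,
$\nabla c_k\to\nabla c$ and $u_k\to u$ a.e.\ in $\Omega\times(0,\infty)$, with weak convergence in the reflexive spaces
above. Also $u_k\to u$ in $L^2(\Omega\times(0,T))$.

The products $n_kS(x,n_k,c_k)\nabla c_k$, $n_ku_k$ and $n_kf(c_k)$ are bounded in $L^{10/9}(\Omega\times(\tau,T))$ and
converge a.e. Hence they converge in $L^1(\Omega\times(\tau,T))$. Near $t=0$, Lemma \ref{initial} and \eqref{GN} give
\[
\int_0^\tau\io\big(|\nabla n_k|+n_k|\nabla c_k|\big)+\int_0^\tau\|n_k\|_{6/5}^2\le C\int_0^\tau(1+\D_k)^{1/2}\le C\tau^{(1-\theta)/2}
\]
for $\tau\le1$, where $\D_k$ is formed with $(n_k,c_k,u_k)$. Since $\io n_k|u_k|\le C\|n_k\|_{6/5}\|\nabla u_k\|_2$, the integral
$\int_0^\tau\io n_k|u_k|$ also tends to zero with $\tau$, uniformly in $k$. So do the integrals of $n_k$ and
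$|\nabla c_k|$. The limit thus has the integrability required in Definition \ref{def1}.

The damping term disappears by \eqref{damp}, and $n_{0k}\to n_0$ weakly as measures on $\bar\Omega$. Hence we obtain \eqref{w1},
\eqref{w2} and $\io n(\cdot,t)=m$ for a.e.\ $t$. We obtain \eqref{w3} first for test functions with values in a fixed $V_l$,
and then in general by density.

Inequality \eqref{leray} follows from the energy identity for $u_k$, weak lower semicontinuity, and the convergence of
$n_ku_k$ in $L^1(\Omega\times(0,T))$. Here $u$ is taken weakly continuous in $L^2(\Omega)$.

Finally, $n_k\to n$ in $L^{3/2}$ and $\nabla c_k\to\nabla c$ in $L^2$ on $\Omega\times(\tau,T)$. So the functionals $\F$ converge in
$L^1_{loc}((0,\infty))$. Each term of $\D$ is lower semicontinuous, by weak convergence of $\nabla\sqrt{n_k}$, $D^2c_k$ and
$\nabla u_k$, or by Fatou's lemma. Thus \eqref{odi} and Lemma \ref{initial} imply \eqref{energy}, \eqref{weighted} and the
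properties in Definition \ref{def2}. \qed

\section{Local regularity. Proof of Theorem \ref{theo2}}\label{sect5}
Let $(n,c,u)$ be a solution with finite dissipation on $I$. In this section $C$, $C_1$ and $\eps_0$ depend only on
$\Omega$, $M$, $f$, $a$, $y$ and $\mu_0$. We write $\av{F}{Q}$ for the mean value of $F$ over $Q$, and note that
$C^{-1}r^5\le|Q_r(z)|\le Cr^5$ for $r\le1$. For a fixed center $z$ we abbreviate $Q_r:=Q_r(z)$ and put
\[
\omega:=n+|\nabla c|^2\qquad\mbox{and}\qquad E(r):=\av{n}{Q_r}+\av{|\nabla c|}{Q_r}^2 .
\]

\subsection{A reverse H\"older inequality}
The essential feature of the next estimate is that it is linear in $E(2r)$, whether $r^2E(2r)$ is small or large.

\begin{lem}\label{rh}
There are $\eps_0\in(0,1)$ and $C>0$ such that if $2r\le1$, $Q_{2r}\subset\Omega\times I$ and $\|u\|_{L^5(Q_{2r})}\le\eps_0$, then
\[
\av{\omega^{5/3}}{Q_r}^{3/5}+r^2\av{n|\nabla c|^2}{Q_r}\le CE(2r).
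\]
\end{lem}
\begin{proof}
We may assume that $\lambda:=E(2r)>0$. Let $r\le\rho<\rho'\le2r$ and $d:=\rho'-\rho$. Choose a cutoff $0\le\eta\le1$ which equals $1$
on $Q_\rho$, vanishes near the bottom and the side of the full cylinder of radius $\rho'$, and satisfies
$|\eta_t|+|\nabla\eta|^2\le Cd^{-2}$. In \eqref{loc} we estimate
\[
\eta^2|L\,u\cdot\nabla c|\le\frac\mu2\eta^2\dis+C\eta^2|u|^2|\nabla c|^2 .
\]
We integrate in time and use H\"older's inequality together with $|Q_{2r}|^{1/5}\le Cr$ and $d\le r$. This gives
\[
\operatorname*{ess\,sup}_t\io\eta^2e_\lambda+\iint\eta^2\dis\le C\eps_0^2\|\omega\|_{L^{5/3}(Q_{\rho'})}+Crd^{-2}\|W\|_{L^{5/4}(Q_{\rho'})} .
\]
Since $\omega\le Ce_\lambda$, the parabolic Sobolev inequality
$\|\varphi\|^2_{L^{10/3}}\le C(\operatorname*{ess\,sup}_t\|\varphi\|_2^2+\iint|\nabla\varphi|^2)$, applied to $\eta\sqrt n$ and $\eta\nabla c$, shows that
\begin{equation}\label{rh1}
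\|\omega\|_{L^{5/3}(Q_\rho)}+\iint_{Q_\rho}n|\nabla c|^2\le C\eps_0^2\|\omega\|_{L^{5/3}(Q_{\rho'})}+Crd^{-2}\|W\|_{L^{5/4}(Q_{\rho'})} .
\end{equation}

Let $X(\rho):=\lambda^{-1}r^{-3}\|\omega\|_{L^{5/3}(Q_\rho)}$, which is finite. We have $W\le C\lambda(1+(\omega/\lambda)^{16/15})$, and
$\av{(\omega/\lambda)^{1/2}}{Q_{2r}}\le2$ by the choice of $\lambda$. Since $\frac43=\frac27\cdot\frac12+\frac57\cdot\frac53$, H\"older's
inequality yields
\[
r^{-5}\iint_{Q_{\rho'}}(\omega/\lambda)^{4/3}\le CX(\rho')^{25/21},\qquad\mbox{whence}\qquad
\|W\|_{L^{5/4}(Q_{\rho'})}\le C\lambda r^4\big(1+X(\rho')^{20/21}\big).
\]
If $\eps_0$ is small, \eqref{rh1} and Young's inequality therefore give
\begin{equation}\label{rh2}
X(\rho)+\lambda^{-1}r^{-3}\iint_{Q_\rho}n|\nabla c|^2\le\frac12X(\rho')+C\Big(\frac{r}{\rho'-\rho}\Big)^{42}.
\end{equation}
By the standard iteration lemma \cite[Lemma V.3.1]{Gia}, a bounded nonnegative function with this property satisfies
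$X(\rho)\le C(r/(2r-\rho))^{42}$. So $X(\frac32r)\le C$, and \eqref{rh2} with $\rho=r$ and $\rho'=\frac32r$ completes the proof.
\end{proof}

\subsection{Smallness of the signal energy on most scales}
Let $G(x,x',t)$ be the Neumann heat kernel of $\Omega$. It is symmetric in $x$ and $x'$, has integral $1$, and satisfies
\begin{equation}\label{G1}
G(x,x',t)\le Ct^{-3/2}\qquad\mbox{and}\qquad|\nabla G(x,x',t)|\le C\big(|x-x'|+\sqrt t\big)^{-4}\qquad\mbox{for }t\le1,
\end{equation}
the gradient being taken in either spatial variable. Moreover there is $r_*\in(0,\frac12)$ such that for each $\tau\in(0,1)$,
\begin{equation}\label{G2}
G(x,x',t)\ge C_\tau^{-1}r^{-3}\qquad\mbox{if }|x-x'|\le r\le r_*\mbox{ and }\tau r^2\le t\le2r^2 .
\end{equation}
These are consequences of the Gaussian bounds in \cite[Lemma 2.2]{SWY2}; see also \cite{CK}. Here and below $C_\tau$ may
depend on $\tau$ as well.

Let $z=(x,t)$, $r_0\le r_*$, $r_j:=2^{-j}r_0$ and $Q^j:=Q_{r_j}(z)$ for $j\ge-1$. We assume that
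\begin{equation}\label{small}
Q^{-1}\subset\Omega\times I\qquad\mbox{and}\qquad\|u\|_{L^5(Q^{-1})}\le\eps_1\le\eps_0 .
\end{equation}
The letter $C_0$ denotes constants which may depend on the solution, on $r_0$ and $\tau$, and later on $R$, but not on $z$ or on the
indices $j$ and $k$. Since $G$ is small near the top of $Q^j$, we remove a thin layer there and put
\[
g:=|\nabla c|^2+nf(c),\qquad Q^j_\tau:=\{(x',t')\in Q^j:\ t-t'>\tau r_j^2\},\qquad b_j:=r_j^{-3}\iint_{Q^j_\tau}g .
\]

\begin{lem}\label{most}
Under \eqref{small} we have $r_j^2\av{g}{Q^j}\le C$ for all $j\ge0$, and
\[
\sum_{j=0}^{k-1}b_j\le C_\tau\eps_1k+C_0\qquad\mbox{for all }k\ge1 .
\]
\end{lem}
\begin{proof}
The bounded nonnegative function $v:=c^2+c$ satisfies the Neumann condition and
\[
v_t-\Delta v+\nabla\cdot(vu)=-2|\nabla c|^2-(2c+1)nf(c)\le-g .
\]
Test this by $\eta^2$, where $\eta$ is a cutoff between $Q^j$ and $Q^{j-1}$. As $|\nabla v|\le C\sqrt g$, we obtain
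\[
\iint\eta^2g\le C\iint\big(|\eta_t|+|\nabla\eta|^2+|u||\nabla\eta|\big)\le Cr_j^3 ,
\]
which is the first claim.

For the second, test by $\Gamma(x',t'):=G(x,x',t-t'+r_k^2)$ on $\Omega\times(t-r_0^2,t)$. This function solves the backward heat
equation with the Neumann condition. Using \eqref{G1}, we find
\[
\iint\Gamma g\le C+C\iint|\nabla\Gamma||u|\le C_0+C\sum_{j=0}^kr_j^{-4}\iint_{Q^j}|u|\le C_0+C\eps_1k .
\]
By \eqref{G2}, $\Gamma\ge C_\tau^{-1}r_j^{-3}$ on $Q^j_\tau$ for $0\le j<k$. Each point lies in at most $C_\tau$ of the sets $Q^j_\tau$, and
the claim follows.
\end{proof}

We can now show that on most scales the nonlinear terms are small in comparison with $E$. Write $E_j:=E(r_j)$ and
$\sigma_j:=(\tau+b_j)^{1/7}$. By Lemma \ref{most}, $\sigma_j\le C$.

\begin{lem}\label{flux}
Under \eqref{small} we have, for all $j\ge0$,
\begin{align}
r_j\av{n|u|}{Q^j}&\le C\|u\|_{L^5(Q^j)}E_{j-1},&r_j\av{|u||\nabla c|}{Q^j}&\le C\|u\|_{L^5(Q^j)}E_{j-1}^{1/2},\label{f1}\\
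r_j\av{n|\nabla c|}{Q^j}&\le C\sigma_jE_{j-1},&r_j\av{nf(c)}{Q^j}&\le C\sigma_jE_{j-1}^{1/2}.\label{f2}
\end{align}
\end{lem}
\begin{proof}
The inequalities \eqref{f1} follow from H\"older's inequality and Lemma \ref{rh}. That lemma also shows that
\begin{equation}\label{equi}
\av{n{\bf1}_A}{Q^j}\le C\big(|A|/|Q^j|\big)^{2/5}E_{j-1}\qquad\mbox{for all measurable }A\subset Q^j .
\end{equation}
Take $A:=\{r_j|\nabla c|>\sigma_j\}\cap Q^j$. By Chebyshev's inequality on $Q^j_\tau$,
\[
|A|/|Q^j|\le C(\tau+b_j\sigma_j^{-2})\le C\sigma_j^5 .
\]
So by Lemma \ref{rh} and \eqref{equi},
\[
r_j\av{n|\nabla c|}{Q^j}\le\sigma_j\av{n}{Q^j}+\big(r_j^2\av{n|\nabla c|^2}{Q^j}\big)^{1/2}\av{n{\bf1}_A}{Q^j}^{1/2}\le C\sigma_jE_{j-1}.
\]
For the last estimate we note that $nf(c)\le C(gn)^{1/2}$ and apply the Cauchy-Schwarz inequality. The set $Q^j_\tau$
contributes at most $Cb_j^{1/2}E_{j-1}^{1/2}$ to $r_j\av{nf(c)}{Q^j}$. By Lemma \ref{most} and \eqref{equi}, its complement contributes at
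most $C\tau^{1/5}E_{j-1}^{1/2}$. Both $b_j^{1/2}$ and $\tau^{1/5}$ are bounded by $C\sigma_j$.
\end{proof}

\subsection{Iteration over the scales}
Now let $z_0=(x_0,t_0)$ and $R$ be as in Theorem \ref{theo2}, with $u\in L^5(Q_R(z_0))$. Given $\eps_1\le\eps_0$, absolute
continuity of the integral provides $r_0\le\min\{r_*,R/8\}$ such that \eqref{small} holds for all $z\in Q_{R/2}(z_0)$
simultaneously.

\begin{lem}\label{morrey}
For each $\alpha\in(0,\frac12)$ one can choose $\tau$, $\eps_1$ and $r_0$ in such a way that $E_k\le C_0r_k^{-\alpha}$ for all $k\ge-1$ and
all $z\in Q_{R/2}(z_0)$.
\end{lem}
\begin{proof}
Testing \eqref{w1} and \eqref{w2} by solutions of the backward heat equation gives the Duhamel formulas, started at
almost any $t_*\in(t_0-R^2,t_0-\frac12R^2)$. Fix such a time and put
\[
F_1:=n|u|+n|\nabla c|,\qquad F_2:=nf(c)+|u||\nabla c| .
\]
Both functions lie in $L^1(\Omega\times I)$. Let $\varrho((x,t),(x',t')):=\max\{|x-x'|,|t-t'|^{1/2}\}$ and
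\[
\mathcal IF(x,t):=\int_{t_*}^t\io\varrho((x,t),(x',t'))^{-4}F(x',t')\,dx'dt' .
\]
By \eqref{G1}, the Duhamel formulas imply
\begin{equation}\label{duh}
n\le C_0+C\,\mathcal IF_1\quad\mbox{and}\quad|\nabla c|\le C_0+C\,\mathcal IF_2\qquad\mbox{a.e.\ in }\Omega\times(t_0-\tfrac38R^2,t_0).
\end{equation}
For nonnegative $F\in L^1(\Omega\times I)$ and $k\ge1$ we have
\begin{equation}\label{pot}
\av{\mathcal IF}{Q^k}\le Cr_0^{-4}\|F\|_{L^1}+C\sum_{j=0}^{k-1}r_j\av{F}{Q^j},\qquad
\mathcal IF(z)\le Cr_0^{-4}\|F\|_{L^1}+C\sum_{j=0}^\infty r_j\av{F}{Q^j}.
\end{equation}
Indeed, for $j\le k-2$ the set $Q^j\setminus Q^{j+1}$ has distance at least $r_{j+2}$ from $Q^k$, and points outside $Q^0$ with
$t'<t$ have distance at least $r_1$ from $Q^k$. For $z'\in Q^{k-1}$ we use $\av{\varrho(\cdot,z')^{-4}}{Q^k}\le Cr_k^{-4}$. The second
inequality follows from the same decomposition.

Let $\delta_j:=\sigma_j+\eps_1\le C$. By \eqref{duh}, \eqref{pot} and Lemma \ref{flux},
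\[
\av{n}{Q^k}\le U_k:=C_0+C\sum_{j=0}^{k-1}\delta_jE_{j-1},\qquad
\av{|\nabla c|}{Q^k}\le V_k:=C_0+C\sum_{j=0}^{k-1}\delta_jE_{j-1}^{1/2}
\]
for $k\ge1$. The sequence $Y_k:=U_k+V_k^2$, $k\ge0$, is nondecreasing and dominates $E_k$ for $k\ge1$. Enlarging $C_0$, we also
have $E_{-1},E_0\le Y_0$. Hence $E_{k-1}\le Y_k$ for all $k\ge0$, and therefore $Y_{k+1}\le(1+C_1\delta_k)Y_k$. We stress that $C_1$ does not
depend on $\tau$, $\eps_1$ or $r_0$. It follows that
\[
E_k\le C_0\exp\Big(C_1\sum_{j=0}^{k-1}\delta_j\Big).
\]
By H\"older's inequality and Lemma \ref{most},
\[
\sum_{j=0}^{k-1}\delta_j\le\eps_1k+k^{6/7}\Big(\tau k+\sum_{j=0}^{k-1}b_j\Big)^{1/7}
\le\big\{\eps_1+(\tau+C_\tau\eps_1)^{1/7}\big\}k+C_0k^{6/7}.
\]
We choose first $\tau$ and then $\eps_1$ so small that the braces are at most $\frac{\alpha\ln2}{2C_1}$, and then fix $r_0$ as above.
This gives $E_k\le C_02^{\alpha k}$.
\end{proof}

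\noindent{\sc Proof} of Theorem \ref{theo2}.\quad
Fix $\alpha\in(0,\frac12)$, take $r_0$ from Lemma \ref{morrey}, and for $z\in Q_{R/2}(z_0)$ let
\[
H(z):=\sup_{0<r\le r_0}\Big(r^{-5}\iint_{Q_r(z)}|u|^5\Big)^{1/5}.
\]
Then $\|u\|_{L^5(Q^j)}\le\min\{1,r_jH(z)\}$. By Lemmas \ref{rh} and \ref{morrey},
\[
r_j\av{n|\nabla c|+nf(c)}{Q^j}\le Cr_j\big(E_{j-1}^{3/2}+E_{j-1}\big)\le C_0r_j^{1-3\alpha/2},
\]
which is summable over $j$. So \eqref{duh}, the second inequality in \eqref{pot} and \eqref{f1} show that for a.e.\
$z\in Q_{R/2}(z_0)$,
\[
n(z)+|\nabla c(z)|\le C_0+C_0\sum_{j=0}^\infty\min\{1,r_jH(z)\}\,r_j^{-\alpha}\le C_0(1+H(z))^\alpha ,
\]
where $C_0$ now also depends on $\alpha$. If $u$ is bounded in $Q_R(z_0)$, then so is $H$, and (ii) follows. In general, the
weak $(1,1)$ inequality for the parabolic maximal function shows that $H$ belongs to weak $L^5$, and hence to
$L^4(Q_{R/2}(z_0))$. Thus $n$ and $\nabla c$ lie in $L^{4/\alpha}(Q_{R/2}(z_0))$. Since $\alpha$ was arbitrary, (i) follows. \qed

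\section{Velocity criteria. Proof of Corollary \ref{cor}}\label{sect6}
We use maximal regularity for the Stokes system (\cite{GS}): for $1<p<\infty$, a force in $L^p$ and zero initial data give
a velocity in $W^{2,1}_p$. Each time it is applied, we first multiply $u$ by a cutoff in $t$. Accordingly, all statements
below hold on $\Omega\times(t,t_2)$ for every $t>t_1$.

If $\kappa=0$, then $n\nabla\Phi\in L^{5/3}$ gives $u\in W^{2,1}_{5/3}\hookrightarrow L^5$. So in both cases $u\in L^5$. Theorem
\ref{theo2} (i) and a finite covering show that $n\in L^q$ for all $q<\infty$.

If $\kappa=0$, it follows that $u\in W^{2,1}_3\hookrightarrow L^\infty$. If $\kappa=1$, we use that a weak solution of the Navier-Stokes
equations which lies in $L^5$, has a force in $L^2$ and starts from a value in $W^{1,2}_{0,\sigma}(\Omega)$ belongs to
$L^\infty_tW^{1,2}_x\cap L^2_tW^{2,2}_x$ (\cite[Theorem V.1.8.1]{Sohr}). Thus $u\in L^{10}$ and $\nabla u\in L^{10/3}$, so that
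$(u\cdot\nabla)u\in L^{5/2}$ and $u\in W^{2,1}_{5/2}$. Then $u\in L^q$ for all $q<\infty$ and $\nabla u\in L^5$. Hence
$(u\cdot\nabla)u\in L^3$, and again $u\in W^{2,1}_3\hookrightarrow L^\infty$. In both cases Theorem \ref{theo2} (ii) now shows that $n$ and
$\nabla c$ are bounded.

Finally, let $S$, $f$ and $\Phi$ be smooth. Then $u$, $\nabla u$ and $\nabla c$ are H\"older continuous by $L^p$ theory. So is $n$, by the
De Giorgi-Nash theory for the conormal problem. Schauder estimates (\cite{LSU}, \cite{Lieb}, \cite{Sol}) then give the H\"older
continuity of $\nabla n$, next that of $c_t$, $D^2c$, $u_t$ and $D^2u$, and lastly that of $n_t$ and $D^2n$. \qed

\end{document}
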